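# The minimax rate of functional PCA at every index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the $j$th covariance eigenfunction from $n$ curves, each observed with noise at $m$ random points. Yan and Yao (2026) found the minimax rate under sub-Gaussian assumptions and several growth conditions on $j$. For a range of smoothness parameters that contains the standard examples, we remove all growth conditions: we determine the minimax risk up to constants for every $(n,m,j)$, with no logarithmic loss. Our estimator needs only fourth moments and adapts to the smoothness. We also show that the thresholds defining this range are sharp. Beyond them, the rate formula can tend to zero although consistent estimation is impossible.

## 1. Problem and results

### The model

We observe $(t_{il},Y_{il})$, where
$$Y_{il}=X_i(t_{il})+\varepsilon_{il},\qquad i\le n,\quad l\le m,\quad m\ge2 .$$
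The $X_i$ are copies of a centered, jointly measurable process $X$ on $[0,1]$. The $t_{il}$ are uniform, the errors are centered and identically distributed, and all these variables are independent. The covariance operator $\mathcal C$ has nonzero eigenvalues $\mu_1>\mu_2>\cdots$ and unit eigenfunctions $\phi_k$.

Fix an orthonormal basis $(b_k)$ of $L^2[0,1]$, and let $\Pi_K$ project onto $V_K=\operatorname{span}(b_1,\dots,b_K)$. Given $a>1$, $s,\tau>0$ and $e,L\ge1$, let $\mathcal P$ be the class of models satisfying:

- **(A1)** $\sup_t\mathbb EX(t)^4\le L$, $\ \mathbb E\varepsilon^2\le L$, and $\mathbb E\langle X,f\rangle^4\le L\langle f,\mathcal Cf\rangle^2$ for all $f$.
- **(A2)** $\mu_k\le Lk^{-a}$ and $\mu_k-\mu_{k+1}\ge L^{-1}k^{-a-1}$. In particular, $\mu_k\asymp k^{-a}$.
- **(A3)** $\|\phi_k-\Pi_K\phi_k\|\le Lk^\tau K^{-s}$ whenever $K\ge2k^e$.

This is the class of Yan and Yao [1, Assumption 3.1], with sub-Gaussianity weakened to moment conditions. Their unequal counts $m_i\asymp m$ are also covered, since one can discard observations.

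Put $\operatorname{dist}(f,h)=\min_\pm\|f\pm h\|$ and
$$\mathcal M=\inf_{\hat\phi}\sup_{\mathcal P}\mathbb E\operatorname{dist}(\hat\phi,\phi_j)^2 .$$
Throughout, we write
$$\mu=j^{-a},\quad \rho=\frac{j^a}m,\quad w=\frac{(1+\rho)^2}n,\quad v=\frac{\rho(1+\rho)}n,\quad K_*=\Big(\frac{j^{2\tau}}v\Big)^{\frac1{2s+1}},\quad \ell=1+\log j,$$
and
$$\mathfrak R=j^2w+K_*v=\frac{j^2}{n}\Big(1+\frac{j^a}m\Big)^2+\frac{j^{(2as+2\tau)/(2s+1)}}{(nm)^{2s/(2s+1)}}\Big(1+\frac{j^a}m\Big)^{\frac{2s}{2s+1}} .$$
Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, never depend on $n,m,j$ or on the model in $\mathcal P$.

### Previous results

Fixed $j$ was treated in [2, 3], and Zhou, Wei and Yao [4] gave upper bounds for growing $j$. For fully observed curves, relative perturbation theory [5, 6] reaches $j\approx\sqrt n$ up to logarithmic factors. The recent papers [7] and [8] study a common grid and inference, respectively.

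The best known result for our model is [1, Theorems 3.1 and 3.2]. It shows that $\mathfrak R$ is the minimax rate in probability under a growth condition which ensures
$$K_*\ge Cj^{\max\{e,(\tau+1)/s\}},\qquad K_*=o\Big(\frac{m\sqrt n}{j^{a+1}\sqrt{\log n}}\Big),\qquad j^{2a+2}\log n=o(n).\tag{1}$$
When $m>j^a$ and the second term of $\mathfrak R$ dominates, the lower bound also requires
$$j^{(2\tau-a)(a+1)}=o\big((nm)^{2s-a}\big).\tag{2}$$
Remark 3.1 of [1] enlarges this range in two special cases. Theorem A below covers both.

### New results

Our upper bounds hold for every basis. For the lower bounds we assume, for some integer $L_0\ge2$:

- **(S1)** $\sum_{k\le K}b_k(t)^2\le L_0K$ for all $K,t$.
- **(S2)** For every $M$ there are orthonormal $f_1,\dots,f_M\in V_{L_0M}\cap V_M^\perp$ with $\sum_q|f_q(t)|\le L_0\sqrt M$ and $\int|f_q|\le L_0/\sqrt M$.

Condition (S1) is Assumption 2.1 of [1]. Periodized compactly supported wavelet bases satisfy both conditions: take the $f_q$ from one level $2^J\in[M,2M)$. So does the trigonometric basis: take periodized Meyer wavelets of level $2^J\in[3M,6M)$, whose frequencies lie in $[M,8M]$.

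In all lower bounds, $L$ is at least a constant depending on $a,s,L_0$. Only Gaussian models are used, so the lower bounds also apply to the class of [1].

**Theorem A (every index).** *Suppose $\tau<2s-\frac12$ and $e<2$. Then, for all $n\ge1$, $m\ge2$ and $j\ge1$,*
$$\mathcal M\asymp\min\{1,\mathfrak R\}.$$
*In particular, $\mathcal M\to0$ if and only if $j=o\big(n^{1/2}\wedge(nm^2)^{1/(2a+2)}\big)$.*

This covers the usual scaling $\tau=s$, $e=1$ for every $s>1/2$. For the running example of [1], $a=s=\tau=2$ and $e=1$, the ranges of $j$ compare as follows, ignoring logarithms in the first row.

| | bounded $m$ | very large $m$ |
|---|---|---|
| [1, Theorems 3.1 and 3.2] | $j\ll n^{3/34}$ | $j\ll n^{1/6}$ |
| [1, Remark 3.1] | $j\ll n^{2/15}$ | $j\ll n^{1/4}$ |
| Theorem A | all $j$; consistent iff $j\ll n^{1/6}$ | all $j$; consistent iff $j\ll n^{1/2}$ |

**Theorem B (neither threshold can be raised).** *Take the trigonometric basis and $m=2$. Suppose either*

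1. *$s\ge\frac14$ and $2s-\frac12<\tau<2s+\frac12$; or*
2. *$\tau<2s-\frac12$ and $e>2$.*

*Then along some sequence $(n,j)$ we have $\mathfrak R\to0$ but $\liminf\mathcal M>0$.*

Theorem A follows from bounds that hold for arbitrary parameters.

**Theorem C.** *(a) Fix $\alpha\in(0,\frac12]$, and set $K=\lfloor w^\alpha/v\rfloor$ and $\delta=j^\tau K^{-s}$. There is an estimator, which does not use $s,\tau,e,L$, with the following property. If*
$$K\ge2(2j)^e\quad\text{and}\quad j\delta^2\ell\le c\tag{3}$$
*for a small enough constant $c$, then*
$$\sup_{\mathcal P}\mathbb E\operatorname{dist}(\hat\phi,\phi_j)^2\lesssim\mathfrak R+j^ev+\delta^2+j^2\delta^4 .$$

*(b) For all $n,m,j$, $\ \mathcal M\gtrsim\min\{1,\mathfrak R+j^ev\}$.*

**Corollary D.** *For arbitrary $a,s,\tau,e$, the first condition in (1) alone, with $C$ large enough, implies $\mathcal M\asymp\min\{1,\mathfrak R\}$.*

We do not determine the rate at every index outside the parameter range of Theorem A, and we do not treat principal subspaces. We make no claim about computational efficiency.

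### Method

We repeatedly discard spectral directions far from the target and compensate with an estimated Schur complement. Every factor in this correction is estimated from a different batch of subjects, which removes the bias due to squared noise. Expanding around a pilot with independent factors is an idea from functional estimation [9, 10]. The reduction errors turn out to be summable over scales, so no logarithm is lost.

**Conventions.** We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, $\|f\|_W^2=\langle f,Wf\rangle$, and $\operatorname{sym}N=(N+N^*)/2$. Eigenvalues $\lambda_k(\cdot)$ are in decreasing order, with unit eigenvectors $\psi_k(\cdot)$. A symmetric matrix $S$ is *$g$-separated at $j$* if $|\lambda_k(S)-\lambda_j(S)|\ge g|k-j|$ for all $k$. Choices are made measurably. If a step of an estimator is undefined, the estimator returns a fixed unit vector.

## 2. Five lemmas

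Let $A$ be the compression of $\mathcal C$ to $V_K$. As in [1], subject $i$ gives the symmetric operator $Z_i$ on $V_K$ defined by
$$\langle f,Z_ih\rangle=\frac1{m(m-1)}\sum_{l\ne l'}Y_{il}Y_{il'}f(t_{il})h(t_{il'}).$$

**Lemma 1.** *We have $\mathbb EZ_i=A$. With $\Sigma=A+1/m$,*
$$\mathbb E\langle f,Z_ih\rangle^2\lesssim\langle f,\Sigma f\rangle\langle h,\Sigma h\rangle .$$

*Proof.* Condition on $X$. Write $Y_lf(t_l)=\langle X,f\rangle+u_l$ and $Y_lh(t_l)=\langle X,h\rangle+u_l'$. The pairs $(u_l,u_l')$ are i.i.d. and centered, and $\mathbb E[u_l^2\mid X]\le q_f:=\int(X^2+\mathbb E\varepsilon^2)f^2$. Now
$$\langle f,Zh\rangle=\langle X,f\rangle\langle X,h\rangle+\langle X,f\rangle\bar u'+\langle X,h\rangle\bar u+\frac{\sum_{l\ne l'}u_lu'_{l'}}{m(m-1)} .$$
This gives the mean. The last term has conditional second moment at most $4q_fq_h/m^2$. Hence
$$\mathbb E[\langle f,Zh\rangle^2\mid X]\lesssim(\langle X,f\rangle^2+q_f/m)(\langle X,h\rangle^2+q_h/m).$$
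Minkowski's inequality gives $\|q_f\|_2\lesssim\|f\|^2$. Cauchy–Schwarz and (A1) finish the proof. ∎

The next lemma combines median-of-means (see [11]) with the Gaussian smoothing argument of Catoni and Giulini [12].

**Lemma 2.** *Let $Z_1,\dots,Z_n$ be any i.i.d. symmetric matrices with mean $A$. Suppose that, for some $\Gamma\succeq0$,*
$$\mathbb E\langle f,(Z_1-A)h\rangle^2\le\langle f,\Gamma f\rangle\langle h,\Gamma h\rangle .$$
*For odd $B\in[33,n]$, let $\operatorname{med}(f)$ be the median of $\langle f,\bar Z_bf\rangle$ over $B$ disjoint block means of size $\lfloor n/B\rfloor$. Suppose $W\succ0$, $\Gamma\preceq\gamma W$ and $\operatorname{tr}(W^{-1}\Gamma)\le\gamma B$. Then*
$$\Xi=\sup_{f\ne0}\frac{|\operatorname{med}(f)-\langle f,Af\rangle|}{\|f\|_W^2}$$
*satisfies $\mathbb P(\Xi>x\gamma\sqrt{B/n})\le(C/x)^{B/4}$ for $x\ge1$. In particular, $\|\Xi\|_6\lesssim\gamma\sqrt{B/n}$.*

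*Proof.* Change coordinates so that $W=I$, and put $u=x\gamma\sqrt{B/n}$. Let $I_b(f,h)$ be the indicator of $|\langle f,(\bar Z_b-A)h\rangle|>u$. By Chebyshev's inequality,
$$p(f,h):=\mathbb EI_b(f,h)\le\frac{2\langle f,\Gamma f\rangle\langle h,\Gamma h\rangle}{x^2\gamma^2}.$$
Let $\pi_f=N(f,I/B)^{\otimes2}$. For unit $f$ we have $\mathrm{KL}(\pi_f,\pi_0)=B$ and $\int p\,d\pi_f\le8/x^2$.

Set $\Phi=\sum_b(2I_b\log x-x^2p)$ and $J=\int\exp(\Phi)\,d\pi_0$. Independence of the blocks gives $\mathbb EJ\le1$.

If $\Xi>u$, then for some unit $f$ at least $B/2$ blocks have $I_b(f,f)=1$. For any $y,y'$, the four numbers $\langle f\pm y,(\bar Z_b-A)(f\pm y')\rangle$ average to $\langle f,(\bar Z_b-A)f\rangle$. By symmetry, each such block has $\int I_b\,d\pi_f\ge1/4$. The Gibbs variational inequality then gives
$$\log J\ge\int\Phi\,d\pi_f-B\ge\tfrac B4\log x-9B.$$
Markov's inequality gives the tail bound. The moment bound follows because $B/4>8$. ∎

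The following weighted perturbation bound is in the style of Wahl [5].

**Lemma 3.** *Let $S$ be $g$-separated at $j$ in dimension $d$. Put $\lambda=\lambda_j(S)$ and $\Omega=|S-\lambda|+g$. For symmetric $N$, put $\kappa=\|\Omega^{-1/2}N\Omega^{-1/2}\|$.*

1. *If $\kappa\le1/6$, then $S+N$ is $(1-3\kappa)g$-separated at $j$, and $\operatorname{dist}(\psi_j(S+N),\psi_j(S))\le4\kappa$.*
2. *If $N$ is random and $\|\langle f,Nh\rangle\|_2\le\eta$ for all unit $f,h$, then $\|\kappa\|_2\lesssim\eta\log(2d)/g$.*

*Proof.* We have $S-\kappa\Omega\preceq S+N\preceq S+\kappa\Omega$, and the maps $x\mapsto x\pm\kappa|x-\lambda|$ are increasing. Therefore
$$|\lambda_k(S+N)-\lambda_k(S)|\le\kappa(|\lambda_k(S)-\lambda|+g),$$
which gives the separation.

Let $(\lambda',\psi')$ be the perturbed $j$th eigenpair. Let $y$ be the component of $\psi'$ orthogonal to $\psi_j(S)$, so that $g\|y\|^2\le\frac12\|y\|_\Omega^2$. Pair the identity $(S-\lambda)\psi'=(\lambda'-\lambda-N)\psi'$ with $\operatorname{sgn}(S-\lambda)y$ to obtain
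$$\tfrac12\|y\|_\Omega^2\le\tfrac\kappa2\|y\|_\Omega^2+\kappa\|y\|_\Omega(\sqrt g+\|y\|_\Omega).$$
Thus $\|y\|_\Omega\le4\kappa\sqrt g$, and the distance is at most $\sqrt2\|y\|\le4\kappa$.

For the second claim, compute the Hilbert–Schmidt norm in the eigenbasis of $S$. This gives $\|\kappa\|_2\le\eta\operatorname{tr}\Omega^{-1}\lesssim\eta\log(2d)/g$. ∎

**Lemma 4 (Schur complements preserve separation).** *Let $A$ be a symmetric matrix with a simple eigenvalue $\lambda=\lambda_j(A)$ and eigenvector $\psi$. Let $P$ be an orthogonal projector and $Q=I-P$. Suppose $Q(A-\lambda)Q$ is invertible on the range of $Q$ and has $p$ positive eigenvalues. Let $R$ be its inverse, extended by zero. On the range of $P$, define*
$$S=PAP-PARAP,\qquad F=P-RAP.$$
*Then $\psi=FP\psi$, and $\lambda=\lambda_{j-p}(S)$ is simple with eigenvector $P\psi$. Whenever the left side is defined,*
$$|\lambda_{j-p+k}(S)-\lambda|\ge|\lambda_{j+k}(A)-\lambda|.$$

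*Proof.* Assume $\lambda=0$. The equation $QA\psi=0$ gives $\psi=FP\psi$, and $AF=S$ gives $SP\psi=0$.

Let $n_+$ count positive eigenvalues. The matrix $A-tP$ is congruent to $(S-t)\oplus QAQ$. Hence $S$ has a one-dimensional kernel, and
$$n_+(S-t)=n_+(A-tP)-p .$$
Taking $t=0$ identifies the index. For $t>0$ we have $A-tP\succeq A-t$, so $n_+(S-t)\ge n_+(A-t)-p$. For $t<0$ the reverse inequality holds. These are the claimed comparisons for $k<0$ and $k>0$, respectively. ∎

**Lemma 5 (truncation).** *Assume (3). Let $\lambda_k$ be the eigenvalues of the compression $A$ of $\mathcal C$ to $V_K$, and let $(\lambda,\psi)$ be its $j$th eigenpair. Then $\lambda_k\le\mu_k$, $\lambda\asymp\mu$, and*
$$|\lambda_k-\lambda|\gtrsim(\lambda_k+\mu)\min\{1,|k-j|/j\},\qquad \operatorname{dist}(\psi,\phi_j)^2\lesssim\delta^2+j^2\delta^4.\tag{4}$$

*Proof.* Put $g_0=L^{-1}(2j)^{-a-1}$. By (A2), $|\mu_k-\mu_j|\ge g_0\min\{|k-j|,j\}$. By (A3), $\|(I-\Pi_K)\phi_k\|\lesssim\delta$ for $k\le2j$. The min–max principle gives $\lambda_k\le\mu_k$.

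Let $\mathcal C_j$ be the part of $\mathcal C$ on $\operatorname{span}(\phi_1,\dots,\phi_j)$. On that span put $N=\mathcal C_j^{1/2}(I-\Pi_K)\mathcal C_j^{1/2}\succeq0$ and $\Omega=\mathcal C_j-\mu_j+g_0$. Then
$$\operatorname{tr}(\Omega^{-1}N)\lesssim\delta^2\sum_{k\le j}\frac{\mu_k}{\mu_k-\mu_j+g_0}\lesssim j\delta^2\ell .$$
So $N\preceq\Omega/4$ by (3). Also $A\succeq\Pi_K\mathcal C_j\Pi_K$, whose nonzero eigenvalues are those of $\mathcal C_j-N$. Hence
$$\lambda_k\ge\mu_k-\tfrac14(\mu_k-\mu_j+g_0)\qquad(k\le j).$$
It follows that $\lambda\asymp\mu$ and $\mu_{j+1}<\lambda\le\mu_j$. It also follows that $|\lambda_k-\lambda|$ and $|\mu_k-\lambda|$ are both at least $|\mu_k-\mu_j|/2$. Since $\lambda_k+\mu\lesssim|\lambda_k-\lambda|+\mu$, the first part of (4) holds.

Let $h=(\mathcal C-\lambda)\psi$. This vector is orthogonal to $V_K$, so $|\langle\phi_k,h\rangle|\lesssim\delta\|h\|$ for $k\le2j$. Moreover $\langle\phi_k,h\rangle=(\mu_k-\lambda)\langle\phi_k,\psi\rangle$. Expand $\|h\|^2=\langle h,\mathcal C\psi\rangle$ and drop the terms with $k>j$, which are nonpositive:
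$$\|h\|^2\le\mu_j|\langle\phi_j,h\rangle|+\sum_{k<j}\frac{\mu_k\langle\phi_k,h\rangle^2}{\mu_k-\lambda}\lesssim\mu\delta\|h\|+j\delta^2\ell\|h\|^2 .$$
Thus $\|h\|\lesssim\mu\delta$. On the orthogonal complement of $\phi_1,\dots,\phi_{2j}$ we have $|\mathcal C-\lambda|\succeq c\mu$. Therefore
$$1-\langle\psi,\phi_j\rangle^2\lesssim\sum_{k\le2j,\,k\ne j}\frac{\delta^2\|h\|^2}{g_0^2(k-j)^2}+\frac{\|h\|^2}{\mu^2}\lesssim j^2\delta^4+\delta^2 .\qquad∎$$

## 3. Estimating a separated eigenvector without logarithmic loss

**Proposition 6.** *Let $D\ge4$ be a power of two, and let $A$ be a matrix of dimension at most $D$ that is $g$-separated at $j$. Let $Z_1,\dots,Z_n$, with $n\ge600D^2$, be i.i.d. symmetric matrices with mean $A$ and*
$$\mathbb E\langle f,(Z_1-A)h\rangle^2\le n\sigma^2g^2\qquad\text{for unit }f,h.$$
*There is a unit-norm estimator $\hat x$, using only the data, $j$ and $D$, such that $\mathbb E\operatorname{dist}(\hat x,\psi_j(A))^2\le C\sigma^2$. The constant $C$ is absolute.*

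*Proof.* We may assume $g=1$ and $\sigma\le1$. For each $d=D,D/2,\dots,4$, reserve three batches of size $\lfloor nd^{-1/6}/30\rfloor$. Their total size is at most $n$. Put $\sigma_d=\sigma d^{1/12}$.

**Construction.** At stage $d$ we have a subspace $H_d$ of dimension at most $d$, an index $j_d$, and an operator $A_d$ on $H_d$. The operator $A_d$ is the compression of $A$ minus a known matrix. Fresh data therefore give unbiased observations of $A_d$ with the original variance bound. Start with $A_D=A$ and $j_D=j$.

1. From the first batch compute $\operatorname{med}$ with $B=8d+1$. Choose a symmetric $\tilde A$ minimizing $\sup_{\|f\|=1}|\operatorname{med}(f)-\langle f,\tilde Af\rangle|$. By Lemma 2, $\xi_d=\|\tilde A-A_d\|$ satisfies $\|\xi_d\|_6\lesssim\sigma_d\sqrt d$.
2. Let $P$ project onto the eigenvectors of $\tilde A$ with $|k-j_d|<d/4$, and let $H_{d/2}$ be its range. Let $p$ count the discarded indices below $j_d$, and put $j_{d/2}=j_d-p$.
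3. With $Q=I-P$, let $\tilde R$ be the inverse of $Q(\tilde A-\lambda_{j_d}(\tilde A))Q$, extended by zero. Let $A',A''$ be the estimates of $A_d$ given by the other two batch means. Set
$$A_{d/2}=PA_dP-\operatorname{sym}(PA'\tilde RA''P).$$

The final space $H_2$ is a line. Let $\hat x$ be a unit vector in it.

**One stage.** Condition on the past. Suppose $A_d$ is $g_d$-separated at $j_d$ with $g_d\ge1/2$, and call this eigenpair $(\lambda,\psi)$. Condition also on a pilot with $\xi:=\xi_d\le d/64$.

The discarded eigenvalues of $\tilde A$ are at distance at least $d/8-2\xi$ from $\lambda_{j_d}(\tilde A)$. Also, $Q(A_d-\lambda)Q$ is within $2\xi$ of the matrix inverted in item 3. So $Q(A_d-\lambda)Q$ has $p$ positive eigenvalues and an inverse $R$, and
$$\|R\|,\|\tilde R\|\le16/d,\qquad\|R-\tilde R\|\lesssim\xi/d^2,\qquad\|QA_dP\|\le\xi .$$
By Lemma 4, $S=PA_dP-PA_dRA_dP$ is $g_d$-separated at $j_{d/2}$ with eigenvector $P\psi$, and $\|Q\psi\|\le16\xi/d$.

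Write $E'=A'-A_d$ and $E''=A''-A_d$. Then $S-A_{d/2}$ is the symmetrization of
$$P\big[A_d(\tilde R-R)A_d+E'\tilde RA_d+A_d\tilde RE''+E'\tilde RE''\big]P .$$
For unit $f,h$, independence gives
$$\mathbb E\langle f,E'\tilde RE''h\rangle^2\lesssim\sigma_d^2\,\mathbb E\|\tilde RE''h\|^2\lesssim\sigma_d^4\|\tilde R\|_{\rm HS}^2\lesssim\sigma_d^4/d.$$
Hence $\langle f,(S-A_{d/2})h\rangle$ has conditional $L^2$ norm at most
$$C\big(\xi^3/d^2+\sigma_d\xi/d+\sigma_d^2/\sqrt d\big).$$

Let $\kappa_d$ be the quantity in Lemma 3 for $S$ and $N=A_{d/2}-S$. Set $\kappa_d=0$ when $\xi_d>d/64$. Integrating over the pilot gives
$$\|\kappa_d\|_2\lesssim(\sigma_d^3+\sigma_d^2)d^{-1/2}\log d\lesssim\sigma d^{-1/4}\log d.$$
Consequently $\zeta_d=\xi_d/d+\kappa_d$ satisfies $\|\zeta_d\|_2\lesssim\sigma d^{-1/5}$.

**Summation.** Once the sum of the earlier $\zeta$'s exceeds $1/64$, set all later ones to zero. Until then, Lemma 3 maintains separation at least $\prod(1-3\kappa_d)\ge1/2$, so the one-stage analysis applies.

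If $\sum_d\zeta_d\le1/64$, each stage moves the target unit eigenvector by at most $C\zeta_d$. Thus $\operatorname{dist}(\hat x,\psi_j(A))\lesssim\sum_d\zeta_d$. This inequality is trivial if the sum exceeds $1/64$. Finally,
$$\Big\|\sum_d\zeta_d\Big\|_2\lesssim\sigma\sum_{d=4,8,\dots}d^{-1/5}\lesssim\sigma.\qquad∎$$

## 4. Proof of Theorem C(a)

Put $\sigma=j\sqrt w$. The loss is bounded, so we may assume $\sigma\le c_0$ for a small constant $c_0$. Then $w$ is small, $n\ge j^2/c_0^2$ and $j\le w^{-1/2}$. Set
$$\theta=w^{\alpha/3},\qquad r=\lceil3/\alpha\rceil,\qquad\text{so that}\quad\theta^r\le w,\quad\theta\ell\lesssim1 .$$
Split the subjects into $(r+3)^2$ batches of equal size, discarding any remainder. Every use of data below takes new batches.

We use the notation $A,\Sigma,\lambda_k,\lambda,\psi$ of Lemmas 1 and 5, and put $W=A+\mu$. Since $1/m=\rho\mu$ and $jw+Kv\le2w^\alpha$,
$$\Sigma\preceq(1+\rho)W,\qquad\operatorname{tr}(W^{-1}A)\lesssim j,\qquad\operatorname{tr}(W^{-1}\Sigma)\lesssim j+K\rho\lesssim(1+\rho)w^{\alpha-1}.\tag{5}$$

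### Step 1. A pilot and a spectral window

Compute $\operatorname{med}$ on $V_K$, with $B$ the least odd integer above $w^{\alpha-1}$. Choose $\tilde A\succeq0$ such that
$$|\operatorname{med}(f)-\langle f,\tilde Af\rangle|\le\tfrac\theta3\langle f,(\tilde A+\mu)f\rangle\qquad\text{for all }f.$$
By (5), Lemma 2 applies with $\gamma\asymp1+\rho$. It gives $\mathbb P(\Xi>\theta/3)\le(Cw^{\alpha/6})^{B/4}\le w$. This event contributes at most $2w$ to the risk.

Off this event $A$ is feasible, and the triangle inequality gives
$$-\theta W\preceq\Delta\preceq\theta W,\qquad\Delta:=A-\tilde A.\tag{6}$$
From now on, condition on a pilot satisfying (6). Its eigenvalues satisfy $|\tilde\lambda_k-\lambda_k|\le\theta(\lambda_k+\mu)$. Thus $\lambda$ lies in
$$\mathcal I=[\tilde\lambda_j-\sqrt\theta\mu,\ \tilde\lambda_j+\sqrt\theta\mu].$$

Let $P$ project onto the span $U$ of the eigenvectors of $\tilde A$ with $|k-j|\le j/2$. Put $Q=I-P$, $p=\#\{k:1\le k<j/2\}$ and $j'=j-p$. Then $\dim U\le j+1$, and $\|f\|_W^2\asymp\mu\|f\|^2$ on $U$.

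For $z\in\mathcal I$ and discarded $k$, (4) shows that $|\tilde\lambda_k-z|\gtrsim\tilde\lambda_k+\mu$, and that $\tilde\lambda_k-z$ has the sign of $j-k$. Hence $Q(\tilde A-z)Q$ has $p$ positive eigenvalues, and its inverse $\tilde R_z$ satisfies $\|W^{1/2}\tilde R_zW^{1/2}\|\lesssim1$.

By (6) and the Neumann series, $Q(\tilde A+t\Delta-z)Q$ is invertible for $0\le t\le1$. So $Q(A-z)Q$ also has $p$ positive eigenvalues, and its inverse $R_z$ obeys the same bound. Noting that $QAP=Q\Delta P$, define
$$F_z=P-R_z\Delta P,\qquad T_z=P\Delta R_z\Delta P.$$
From $R_z-R_\lambda=(z-\lambda)R_zR_\lambda$ and $W\succeq\mu$ we get
$$\|F_z\|\lesssim1,\qquad\|F_z-F_\lambda\|\lesssim\theta|z-\lambda|/\mu,\qquad\|T_z-T_\lambda\|\lesssim\theta^2|z-\lambda|.\tag{7}$$

By Lemma 4 and (4), $S=PAP-T_\lambda$ is $g$-separated at $j'$ with $g=c\mu/j$. Its $j'$th eigenpair is $(\lambda,x)$, where $x=P\psi/\|P\psi\|$, and $F_\lambda x=\psi/\|P\psi\|$. Note that $\sqrt w\,\mu\asymp\sigma g$.

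### Step 2. Estimating $F_z$ and $T_z$ at a given $z\in\mathcal I$

Omit the subscript $z$. We have $F=P-\tilde R\Delta F$ and $T=P\Delta(P-F)$. Given batch means $\bar Z_k=A+E_k$, define
$$F^{(0)}=P,\qquad F^{(k)}=P-\tilde R(\bar Z_k-\tilde A)F^{(k-1)},$$
$$\hat F=F^{(r)},\qquad\hat T=\operatorname{sym}\big(P(\bar Z_{r+1}-\tilde A)(P-\hat F)\big).$$

By Lemma 1 and (5), for fixed $f,h$,
$$\mathbb E\langle f,E_kh\rangle^2\lesssim\frac{1+\rho}n\langle f,\Sigma f\rangle\|h\|_W^2\le w\|f\|_W^2\|h\|_W^2.\tag{8}$$
Summing the first bound over $f=W^{-1/2}b_i$, $i\le K$, gives $\mathbb E\|W^{-1/2}E_kh\|^2\lesssim w^\alpha\|h\|_W^2\le\theta^2\|h\|_W^2$. By induction, for unit $h\in U$ and $k\le r$,
$$\mathbb E\|F^{(k)}h\|_W^2\lesssim\mu,\qquad\mathbb E\|(F^{(k)}-P)h\|_W^2\lesssim\theta^2\mu.\tag{9}$$

Unrolling the recursion gives
$$\hat F-F=(-\tilde R\Delta)^r(P-F)-\sum_{k=1}^rG_kE_kF^{(k-1)},\qquad G_k=(-\tilde R\Delta)^{r-k}\tilde R.\tag{10}$$
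Each $G_k$ is symmetric, with $\|W^{1/2}G_kW^{1/2}\|\lesssim1$. The sum in (10) is centered. The first term maps each unit $h\in U$ to a vector of $W$-norm $O(w\sqrt\mu)$.

For unit $f,h\in U$, the error of $\hat T$ before symmetrization is
$$\langle f,E_{r+1}(P-\hat F)h\rangle-\langle\Delta f,(\hat F-F)h\rangle .$$
Both $\|W^{-1/2}\Delta f\|$ and $\|G_k\Delta f\|_W$ are $O(\theta\sqrt\mu)$. So (8)–(10) bound the $L^2$ norm of this error by $C\theta\sqrt w\mu\lesssim\theta\sigma g$. With $\Omega=|S-\lambda|+g$, Lemma 3 gives
$$\kappa(z):=\|\Omega^{-1/2}(\hat T_z-T_z)\Omega^{-1/2}\|,\qquad\|\kappa(z)\|_2\lesssim\theta\sigma\ell\lesssim\sigma.\tag{11}$$

### Step 3. Locating $\lambda$

Compute a new $\operatorname{med}$ on $U$, with $B$ the least odd integer above $33\ell^2$. Apply Lemma 2 with
$$\Gamma=C(1+\rho)\mu I,\qquad\text{weight }\ \Omega_\ell=|S-\lambda|+\ell g,\qquad\gamma\asymp(1+\rho)\mu/(\ell g).$$
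The trace condition holds because $\operatorname{tr}\Omega_\ell^{-1}\lesssim\ell/g$. The resulting error $\Xi'$ satisfies $\|\Xi'\|_2\lesssim\gamma\ell/\sqrt n\lesssim\sigma$.

Start from $z_0=\tilde\lambda_j$. For $t=1,\dots,r$, compute a fresh $\hat T_{z_{t-1}}$, and let $z_t$ be the point of $\mathcal I$ nearest to
$$\max_{V\subset U,\ \dim V=j'}\ \ \min_{f\in V,\ \|f\|=1}\big\{\operatorname{med}(f)-\langle f,\hat T_{z_{t-1}}f\rangle\big\}.$$
Finally compute a fresh $\hat T_{z_r}$. Put $\zeta=\Xi'+\sum_{t=0}^r\kappa(z_t)$. Applying (11) conditionally on the past gives $\|\zeta\|_2\lesssim\sigma$.

By (7), the function in braces lies between the quadratic forms of
$$S\pm\big(\zeta\Omega_\ell+C\theta^2|z_{t-1}-\lambda|\big).$$
If $\zeta\le1$, these two matrices are nondecreasing functions of $S$. The min–max principle then gives $|z_t-\lambda|\le\zeta\ell g+C\theta^2|z_{t-1}-\lambda|$. Since $\theta^{2r}\mu\le w\mu\lesssim\sigma g$,
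$$|z_r-\lambda|\lesssim(\zeta+\sigma)\ell g\qquad\text{on }\{\zeta\le1\}.\tag{12}$$

### Step 4. Estimating $x$

Apply Proposition 6, with index $j'$, to fresh observations $PZ_iP-\hat T_{z_r}$. Call the result $\hat x$.

These observations have conditional mean $S'=PAP-\hat T_{z_r}$. Their bilinear forms at unit vectors have variance $O((1+\rho)^2\mu^2)=O(n\sigma^2g^2)$. The sample size requirement holds because $n\ge j^2/c_0^2$.

On $\{\zeta\le1\}$, (7) and (12) give
$$\|\Omega^{-1/2}(S'-S)\Omega^{-1/2}\|\lesssim\zeta+\theta^2\ell(\zeta+\sigma)\lesssim\zeta+\sigma .$$
So when $\zeta$ is below a small constant, Lemma 3 shows that $S'$ is $g/2$-separated at $j'$, with eigenvector within $C(\zeta+\sigma)$ of $\pm x$. The complementary event has probability $O(\sigma^2)$. Therefore $\mathbb E\operatorname{dist}(\hat x,x)^2\lesssim\sigma^2$.

Combine this with (7), (12) and Lemma 5. For a random choice of sign in $c_*=\pm1/\|P\psi\|$, we have $1\le|c_*|\lesssim1$ and
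$$\mathbb E\|F_{z_r}\hat x-c_*\phi_j\|^2\lesssim\sigma^2+\delta^2+j^2\delta^4.\tag{13}$$

### Step 5. Reconstruction by block thresholding

Condition on all data used so far. Compute three independent copies $y,y',y''$ of $\hat F_{z_r}\hat x$. By (10), their mean $\bar y$ satisfies $\|\bar y-F_{z_r}\hat x\|\lesssim w$. By (8)–(10) and $\|G_k\|\lesssim1/\mu$, their covariance satisfies
$$\Lambda\preceq\frac{C(1+\rho)\mu}n\sum_kG_k(A+\rho\mu)G_k\preceq Cv+\Lambda_0 .$$
Here $\Lambda_0\succeq0$ is the part containing $A$. By (5), $\operatorname{tr}(G_kAG_k)\lesssim j/\mu$, so $\operatorname{tr}\Lambda_0\lesssim jw$.

Partition the basis coordinates into blocks $[2^i,2^{i+1})\cap[1,K]$, and let a subscript $i$ denote restriction to block $i$. Put $u_i=2^iv$ and
$$\check y=\sum_iy_i\,\mathbf 1\{\langle y_i',y_i''\rangle>u_i\},\qquad\hat\phi=\check y/\|\check y\|.$$

Write $s_i=\|\bar y_i\|^2$ and $\eta_i=v+\operatorname{tr}(\Lambda_0)_i$. Then $\|\Lambda_i\|\lesssim\eta_i$ and $\operatorname{tr}\Lambda_i\lesssim u_i+\eta_i$. The statistic $\langle y_i',y_i''\rangle$ has mean $s_i$ and variance
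$$2\langle\bar y_i,\Lambda_i\bar y_i\rangle+\operatorname{tr}\Lambda_i^2\lesssim\eta_i(s_i+u_i+\eta_i).$$
By independence,
$$\mathbb E\|\check y_i-\bar y_i\|^2=s_i\,\mathbb P(\text{drop})+\operatorname{tr}\Lambda_i\,\mathbb P(\text{keep}).$$
If $s_i\ge2u_i$, Chebyshev's inequality gives $s_i\mathbb P(\text{drop})\lesssim\min\{s_i,\eta_i+\eta_i^2/s_i\}\lesssim\eta_i$. If $s_i\le u_i/2$, it likewise gives $u_i\mathbb P(\text{keep})\lesssim\eta_i$. Otherwise $s_i\asymp u_i$. In every case the block risk is $O(\min\{s_i,u_i\}+\eta_i)$.

Summing over blocks, for every integer $k\ge1$,
$$\mathbb E\|\check y-\bar y\|^2\lesssim kv+\|\bar y-\Pi_k\bar y\|^2+jw+v\log(2K).$$
Since $K\le1/v$, the last term is $O(v^{2s/(2s+1)})=O(K_*v)$.

Take $k=\lceil\max\{K_*,2j^e\}\rceil$. By (A3), $\|\bar y-\Pi_k\bar y\|^2\lesssim\|\bar y-c_*\phi_j\|^2+K_*v$. Together with (13), this gives
$$\mathbb E\|\check y-c_*\phi_j\|^2\lesssim\mathfrak R+j^ev+\delta^2+j^2\delta^4 .$$
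Since $|c_*|\ge1$, we have $\operatorname{dist}(\hat\phi,\phi_j)\le2\|\check y-c_*\phi_j\|$. This proves Theorem C(a). ∎

## 5. Proof of Theorem C(b)

As in [1], we use a two-point rotation and a hypercube. We place the hypercube in the null space of the base covariance, which allows us to dispense with (2).

Take $X$ Gaussian and $\varepsilon\sim N(0,1)$. A *base covariance* is $\mathcal C_0=\sum_kk^{-a}\phi_k\otimes\phi_k$ with orthonormal $\phi_k\in V_{2k}$. By (S1), $\sum_{k\le N}\phi_k(t)^2\le2L_0N$. Summation by parts gives $\sup_t\mathcal C_0(t,t)\lesssim1$, so the model is in $\mathcal P$.

For matrices $V,V'\succeq I$, the symmetrized divergence formula gives
$$\mathrm{KL}(N(0,V),N(0,V'))\le\tfrac12\operatorname{tr}\big(V^{-1}(V-V')V'^{-1}(V-V')\big)\le\tfrac12\|V-V'\|_{\rm HS}^2.$$
Suppose two covariances differ by $\gamma(f\otimes h+h\otimes f)$, with $\|f\|,\|h\|\le1$. Averaging over the design, the divergence for one subject is at most
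$$2\gamma^2\Big(m^2+m\int f^2h^2\Big).\tag{14}$$

**The term $j^2w$.** By (S1), some $q\in(j,2j]$ has $\int b_j^2b_q^2\le2L_0$. Obtain $(\phi_k)$ from $(b_k)$ by exchanging $b_{j+1}$ and $b_q$. Compare $\mathcal C_0$ with
$$\mathcal C_0+\gamma(\phi_j\otimes\phi_{j+1}+\phi_{j+1}\otimes\phi_j),\qquad\gamma=\eta\mu/j,\quad\eta^2=c\min\{1,j^2w\}.$$
The eigenvalues move by at most $\gamma$, and the two changed eigenfunctions stay in $V_{2j}$. For small $c$ the model is therefore in $\mathcal P$. Its $j$th eigenfunction is rotated through an angle $\asymp\eta$.

Revealing the whole curve bounds the divergence per subject by $C\gamma^2/\mu^2$, while (14) bounds it by $C\gamma^2m^2$. The total divergence is thus
$$\lesssim n\eta^2j^{-2}\min\{1,\rho^{-2}\}\lesssim\eta^2/(j^2w)\le c.$$
Le Cam's two-point inequality [13] gives $\mathcal M\gtrsim\min\{1,j^2w\}$.

**The terms $K_*v$ and $j^ev$.** Let $M=\lfloor\max\{K_*,j^e/L_0\}\rfloor$. If $M<j$, these terms are $O(j^2w)$ and we are done.

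Otherwise take $f_1,\dots,f_M$ from (S2), and set $\phi_k=b_k$ for $k\le M$. For $k>M$, choose a unit $\phi_k\in V_{k+M}$ orthogonal to all the $f_q$ and to $\phi_1,\dots,\phi_{k-1}$. This defines a base covariance.

For $\omega\in\{\pm1\}^M$, put $f_\omega=M^{-1/2}\sum_q\omega_qf_q$. Replace $\phi_j$ by
$$\phi^\omega=\sqrt{1-\eta^2}\,b_j+\eta f_\omega,\qquad\eta^2=c\min\{1,Mv\},\quad c\le\tfrac12 .$$
The eigenvalues are unchanged, and (A1) holds because $|f_\omega|\le L_0$. For (A3), note that $\phi^\omega\in V_{L_0M}$. Either $L_0M\le j^e$, and there is nothing to check, or $M\le K_*$, and then $\eta\le j^\tau M^{-s}$. So all these models are in $\mathcal P$.

Flipping $\omega_q$ changes the covariance by
$$\pm2\mu\eta M^{-1/2}(\chi_q\otimes f_q+f_q\otimes\chi_q),\qquad\chi_q=\phi^\omega-\eta M^{-1/2}\omega_qf_q.$$
Since $\sum_qf_q^2\lesssim M$ pointwise, $\chi_q^2\lesssim(\phi^\omega)^2+1$ and $\sum_q\int\chi_q^2f_q^2\lesssim M$. By (14), the divergence per subject, averaged over $q$, is $O(\mu^2m^2\eta^2/M)$. Revealing all the scores turns the flip into a Gaussian mean shift and gives a second bound, $2\mu m\eta^2/M$. The average total divergence is therefore
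$$\lesssim\frac{n\eta^2}M\min\{\rho^{-1},\rho^{-2}\}\lesssim\frac{\eta^2}{Mv}\le c .$$
Also, $\operatorname{dist}(\phi^\omega,\phi^{\omega'})^2$ is $4\eta^2/M$ times the Hamming distance. Assouad's argument [13] and Pinsker's inequality give $\mathcal M\gtrsim\eta^2$, which proves Theorem C(b). ∎

*Remarks.* Each family has squared diameter $O(\eta^2)$, so these bounds also hold in probability, the form used in [1].

Under (S1) alone one can take $f_q=b_{M+q}$ and $M=\lfloor K_*\rfloor$. Then (A1) holds as soon as $\mu vK_*^2\lesssim1$. This follows from (1) when $m\le j^a$ and from (2) when $m>j^a$. So (S2) is not needed under the conditions of [1, Theorem 3.1].

## 6. Proofs of Theorem A and Corollary D

The lower bounds are Theorem C(b). For the upper bounds we may assume that $\sigma=j\sqrt w$ is below a small constant.

**Theorem A.** Let $q=\max\{e,(2\tau+1)/(2s)\}$, which is less than 2. Take any
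$$0<\alpha\le\min\{(2-q)/4,\ 1/(4s+2)\}.$$
This restriction is the only way in which the smoothness parameters enter the estimator.

Since $v\le w$, we have $K\ge\frac12w^{\alpha-1}\ge\frac12(j/\sigma)^{q+2\alpha}$. Hence $K\ge2(2j)^e$ and $j\delta^2\lesssim\sigma j^{-4s\alpha}$. Thus (3) holds and $j^2\delta^4\lesssim j^2w$. Also $j^ev\le j^2w$.

Finally, $j\le w^{-1/2}$ gives
$$K_*v\le w^{(2s-\tau)/(2s+1)}\le w^{1/(4s+2)}.\tag{15}$$
So $K\ge K_*/2$ and $\delta^2\lesssim j^{2\tau}K_*^{-2s}=K_*v$. Theorem C(a) now gives $\mathcal M\lesssim\mathfrak R$.

By (15), $\mathfrak R\to0$ if and only if $j^2w\to0$, which is the stated consistency criterion. ∎

**Corollary D.** The hypothesis gives $j^ev\le K_*v=j^{2\tau}K_*^{-2s}\le C^{-2s}j^{-2}$. Therefore
$$(K_*v)^{2s+1}=j^{2\tau}v^{2s}\le(K_*v)^{-\tau}w^{2s}.$$
With $\alpha=\min\{\frac12,\frac{2s}{2s+1+\tau}\}$ we get $K_*v\le w^\alpha$, and so $K\ge K_*/2$. Then $\delta^2\le4^sK_*v\le4^sC^{-2s}j^{-2}$. For large $C$, (3) holds and every term in Theorem C(a) is $O(\mathfrak R)$. ∎

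## 7. Proof of Theorem B

Let $j\to\infty$ and $n=\lceil j^{2a+\beta}\rceil$, so that $v\asymp w\asymp j^{-\beta}$. Then $\mathfrak R\to0$ whenever $\beta>\max\{2,\tau/s\}$.

In case 2, take $\beta=e$ and apply Theorem C(b).

In case 1, the hypotheses allow us to choose
$$\max\{2,\tau/s\}<\beta<\min\Big\{4,\ 1+\frac{2\tau+1}{4s}\Big\}.$$
We show that the sign of an inner product between two small high-frequency tails cannot be detected, although it changes $\phi_j$ by a constant amount. The random-sign argument is the classical one for quadratic functionals [14].

**The models.** Put $M=\lfloor j^{(2\tau+1)/(2s)}\rfloor\ge j+1$ and $\eta^2=c/j$, with $c$ small. Take $\phi_k$ and $f_\omega$ as in the hypercube construction. For $\varsigma=\pm1$, put $u=b_j+\eta f_\omega$ and $u'=b_{j+1}+\varsigma\eta f_\omega$, and let
$$\mathcal C_{\varsigma,\omega}=\sum_{k\ne j,j+1}k^{-a}\phi_k\otimes\phi_k+j^{-a}u\otimes u+(j+1)^{-a}u'\otimes u' .$$
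The nonzero eigenvalues of the rank-two part are those of its Gram matrix
$$\begin{pmatrix}j^{-a}(1+\eta^2)&\varsigma\eta^2(j(j+1))^{-a/2}\\ \varsigma\eta^2(j(j+1))^{-a/2}&(j+1)^{-a}(1+\eta^2)\end{pmatrix}.$$
They differ from $j^{-a}$ and $(j+1)^{-a}$ by at most $2cj^{-a-1}$, so (A2) holds. The two eigenfunctions lie in $V_{L_0M}$, and their components outside $V_{j+1}$ have norm at most $\sqrt2\eta\le j^\tau M^{-s}$. This gives (A3). Since $u$ and $u'$ are uniformly bounded, (A1) holds.

The top eigenvector of the Gram matrix tends to $(\cos\vartheta,\varsigma\sin\vartheta)$, where $\tan2\vartheta=2c/a$. Uniformly in $\omega$, the $j$th eigenfunction is therefore
$$\cos\vartheta\,b_j+\varsigma\sin\vartheta\,b_{j+1}+o(1).$$
The families $\varsigma=1$ and $\varsigma=-1$ are thus separated by a constant. By Le Cam's inequality, it suffices to show that the total variation distance between their uniform mixtures tends to zero.

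**Indistinguishability.** The average $\mathbb E_\omega\mathcal C_{\varsigma,\omega}$ does not depend on $\varsigma$. We compare each mixture with the Gaussian model having this covariance.

Fix $\varsigma$. Given one subject's design $t=(t_1,t_2)$, let $V_\omega$ be the covariance matrix of its two observations. Put
$$\bar V=\mathbb E_\omega V_\omega\succeq I,\qquad D_\omega=\bar V^{-1/2}(V_\omega-\bar V)\bar V^{-1/2}.$$
Then $\|D_\omega\|\lesssim\mu\eta$ uniformly. Let $H(\omega,\omega')=\mathbb E_t\operatorname{tr}(D_\omega D_{\omega'})$. Gaussian integration and expansion of the $2\times2$ determinant give
$$1+\chi^2=\mathbb E_{\omega,\omega'}\Big[\mathbb E_t\det(I-D_\omega D_{\omega'})^{-1/2}\Big]^n\le\exp(Cn\mu^4\eta^4)\ \mathbb E_{\omega,\omega'}\exp(nH/2).$$

For fixed $\omega'$, $H$ has mean zero in $\omega$. Flipping $\omega_q$ changes the entries of $V_\omega$ by at most $C\mu\eta M^{-1/2}(|f_q(t_1)|+|f_q(t_2)|)$. By (S2), it changes $H$ by at most $C\mu^2\eta^2/M$. The bounded-differences inequality yields
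$$\log(1+\chi^2)\lesssim n\mu^4\eta^4+\frac{n^2\mu^4\eta^4}M\lesssim j^{\beta-2a-2}+j^{2\beta-2-(2\tau+1)/(2s)}\longrightarrow0 .$$
Both mixtures therefore approach the same law in total variation, and $\liminf\mathcal M>0$. ∎

## References

1. S. Yan and F. Yao. Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228, 2026.
2. P. Hall, H.-G. Müller and J.-L. Wang. Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* 34, 2006.
3. T. Cai and M. Yuan. Nonparametric covariance function estimation for functional and longitudinal data. Technical report, 2010.
4. H. Zhou, D. Wei and F. Yao. Theory of functional principal component analysis for discretely observed data. *Ann. Statist.* 53, 2025.
5. M. Wahl. On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460, 2019.
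6. M. Jirak and M. Wahl. Relative perturbation bounds with applications to empirical covariance operators. *Adv. Math.* 412, 2023.
7. N. Bourarach, F. Picard, V. Rivoirard and A. Roche. Minimax estimation of functional principal components from noisy discretized functional data: the case of smooth processes. arXiv:2605.06417, 2026.
8. L. Cai, W. Li and Q. Hu. Inference theory for functional covariance structure across sampling regimes. arXiv:2611.41049, 2026.
9. J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2, 2008.
10. V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129, 2023.
11. G. Lugosi and S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.* 19, 2019.
12. O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747, 2017.
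13. A. Tsybakov. *Introduction to Nonparametric Estimation*, Chapter 2. Springer, 2009.
14. P. Bickel and Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50, 1988.
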